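# η-invariants and the K-localisation of bordism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunke proved that the analytic and topological versions of his universal η-invariant agree for bordism theories over $BSpin^c$, using complex K-theory. We prove a real refinement for every bordism theory $B\to BO$, in every dimension, with no orientability or finiteness hypothesis. We then determine what it detects. For the usual structures, including spin, pin, string and all normal $k$-types, its kernel is exactly the kernel of Bousfield K-localisation. For arbitrary $B$, one further analytic invariant detects the rest of the K-local class. As an application we prove the remaining case of a conjecture of Bunke and Naumann on string bordism.

## 1. Introduction

Let $B\to BO$ be a map from a CW complex and $MB$ its Thom spectrum. Thus $\pi_nMB$ is the bordism group of closed $n$-manifolds with a normal $B$-structure. Write $\lambda:E\to LE$ for the Bousfield localisation of a spectrum at complex K-theory.

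### 1.1 Previous results

Suppose that $B\to BO$ factors through $BSpin^c$. Bunke [Bu1] defines an analytic and a topological invariant on $\operatorname{Tors}\pi_nMB$. His main theorem [Bu1, Theorem 3.6] says that they agree. Both vanish for even $n$.

He also shows that the invariant factors through $\lambda$. If $K_*MB$ is torsion-free and $n$ is odd, it is injective on the first quotient of the K-based Adams filtration [Bu1, §2.4]. In general it misses classes that survive K-localisation, for example the generator of $\pi_2MSpin$.

Bunke proposes a real version in [Bu1, Remark 1.1]. Without it, he proves the conjecture of [BN, §1.5] in dimensions $8j-1$, but only up to a factor of 2 in dimensions $8j+3$.

The complex theorem was extended to relative bordism groups over $BSpin^c$ in [Bu2]. Völkl [V] developed the intrinsic formula of [Bu1] further.

The related mod $l$ index theorem for complex operators is due to Freed–Melrose [FM] and Higson [Hi]. Real refinements are known for particular structures, such as spin [Z1] and spin$^h$ [Hu]. Topological formulas for η-invariants of pin manifolds are due to Zhang [Z2] and to Freed and Hopkins (see [F]). Su [Su] shows that η-invariants and mod 2 indices on spin cycles determine differential KO-classes.

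### 1.2 New results

For a spectrum $E$ there is an exact sequence
$$\pi_{n+1}E\otimes\mathbb Q\xrightarrow{\rho}\pi_{n+1}(E;\mathbb Q/\mathbb Z)\xrightarrow{\partial}\operatorname{Tors}\pi_nE\to0 .$$
Put $\mathcal K_d(E)=KO_d(E;\mathbb Q/\mathbb Z)$, and let $h$ be the KO-Hurewicz map. Define
$$U=\operatorname{im}(h\rho),\qquad Q_n(E)=\mathcal K_{n+1}(E)/U,\qquad \eta^{top}(\partial\hat x)=[h\hat x]\in Q_n(E).$$

Let $KSp\simeq\Sigma^4KO$ be quaternionic K-theory. Then $\pi_0KSp=\mathbb Z$, by quaternionic dimension, and $\pi_{-1}KSp=0$. Anderson duality for $KO$ ([FMS, Appendix B], [HS]) says that for finite $E$ the Kronecker pairing gives an isomorphism
$$\mathcal K_d(E)\cong\operatorname{Hom}(KSp^d(E),\mathbb Q/\mathbb Z).\tag{1}$$
So elements of $\mathcal K_d(MB)$ are represented by characters of the groups $KSp^d(MB_0)$, for finite subcomplexes $B_0\subset B$.

**Theorem A.** *Let $B\to BO$ and $n\geq 0$ be arbitrary. Let $x=[M]\in\pi_nMB$ be torsion, let $W$ be a null-bordism of $l$ copies of $M$, and let $B_0$ be a finite subcomplex containing the image of $W$.*

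*Every $\phi\in KSp^{n+1}(MB_0)$ has a realisation (defined in §3) by a quaternionic Dirac-type operator $D_\phi$ on $W$ or on a sphere bundle over $W$. The map*
$$\phi\longmapsto\tfrac1l\operatorname{ind}_{\mathbb H}(D_\phi)_{APS}\in\mathbb Q/\mathbb Z$$
*is a character that does not depend on the realisations. Its class $\eta^{an}(x)\in Q_n(MB)$ satisfies*
$$\eta^{an}(x)=\eta^{top}(x).$$

Bunke's theorem is the case where $B$ lies over $BSpin^c$, $n$ is odd, and $\phi$ is the quaternionification of a complex class. Proposition 3.2 computes $\eta^{an}(x)$ from η-invariants without a null-bordism.

For each prime $p$ fix a positive integer $r=r_p$ generating $(\mathbb Z/p^2)^\times$, with $r_2=3$. Let $\theta$ be the endomorphism of $\mathcal K_d(E)$ that acts on the $p$-primary part by $\psi^{r}-1$. Let $MSp\langle m\rangle$ be the Thom spectrum of the $(m-1)$-connected cover of $BSp$. Consider the condition

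$(*)$ *For some $m$, the unit map $MB\to MSp\langle m\rangle\wedge MB$ has a left homotopy inverse.*

By Lemma 4.1, it holds whenever the homotopy fibre of $B\to BO$ has no homotopy above some degree. This covers $O$, $SO$, $Spin$, $Spin^c$, $Pin^\pm$, $String$, every $O\langle k\rangle$, and every normal $k$-type of a manifold. It also holds for $U$, $SU$ and $Sp$, and for the twisted bordism of any space in any of these theories.

**Theorem B.** *If $(*)$ holds, then for every $n$ the map*
$$\eta^{top}:\operatorname{Tors}\pi_nLMB\longrightarrow\ker\big(\theta\,|\,\mathcal K_{n+1}(MB)\big)/U$$
*is an isomorphism. In particular, for $x\in\operatorname{Tors}\pi_nMB$,*
$$\eta^{an}(x)=0\iff\lambda(x)=0 .$$

The conclusion fails for framed bordism (Example 5.3). The next theorem needs no hypothesis.

**Theorem C.** *For every $B\to BO$ and every $n$ there is a homomorphism $\tau:\ker\eta^{an}\to Q'_n(MB)$, given by the index formula (7). Here $Q'_n(MB)$ is a quotient of $\mathcal K_{n+2}(MB)$. There is an injection $Q'_n(MB)\to\pi_nLMB$ that takes $\tau(x)$ to $\lambda(x)$.*

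*Consequently, $x\in\pi_nMB$ has $\lambda(x)=0$ if and only if $x$ is torsion, $\eta^{an}(x)=0$ and $\tau(x)=0$.*

**Corollary D.** *The Bunke–Naumann conjecture $b^{an}=b^{tmf}\circ\sigma_{AHR}$ holds on $\pi_{4m-1}MString$ for all $m\geq1$.*

**Methods.** The form of $\eta^{top}$ is Bunke's. Section 2 combines the embedding strategy of [FM] with Witten's localisation method, as developed in [BL]; see [Z1] for a related approach to the mod $l$ index. Section 4 uses numerical polynomials in the manner of [AHS]. It is motivated by Hopkins's Artin–Schreier classes in $K(1)$-local bordism, studied in [La] and [Re].

## 2. A quaternionic mod $l$ index theorem without orientations

### 2.1 The analytic index

A *$\mathbb Z/l$-manifold* is a compact manifold $W$ whose boundary collar is identified with $l$ copies of $(-1,0]\times M$. Write $t$ for the collar coordinate. Let $\bar W$ be the space obtained by identifying the $l$ copies of $M$. All bundles, metrics, connections and maps are required to come, near the boundary, from a single datum on $M$. In particular, bundles descend to $\bar W$.

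A *Dirac module* is a graded quaternionic bundle $S=S^+\oplus S^-$ with a metric and an odd, skew-adjoint, $\mathbb H$-linear Clifford action $c$ of $TW$. Write $\Gamma$ for its grading operator.

An *admissible operator* on $S$ is an odd, $\mathbb H$-linear, formally self-adjoint first-order operator $D$ with $[D,f]=c(df)$, such that near the boundary
$$D^+=c(dt)(\partial_t-A).$$
Here $A$ is one self-adjoint operator on $M$, the same for all $l$ copies. The Dirac operator of a Clifford connection is admissible, and the admissible operators form a convex set.

All indices and multiplicities are counted over $\mathbb H$. Thus $\xi(A)=\frac12(\eta(A)+\dim\ker A)$ is half the usual complex reduced η-invariant. The Atiyah–Patodi–Singer theorem [APS] reads
$$\operatorname{ind}D_{APS}=\int_W\omega_D-l\,\xi(A),\tag{2}$$
where $\omega_D$ is half the complex index density. Put
$$i(W,S)=\tfrac1l\operatorname{ind}D_{APS}\in\mathbb Q/\mathbb Z .$$

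Attach infinite cylinders to $W$. Let $f$ be a function of $t$ that equals $t$ on the cylinders and is constant outside small collars. Put
$$D_\epsilon=D-\epsilon\,c(df)\Gamma.$$
We use three standard facts ([APS, §3], [LM]).

* The operator $D^+_\epsilon:H^1\to L^2$ is Fredholm if $A+\epsilon$ is invertible.
* For small $\epsilon>0$ its index is the APS index.
* When $-\epsilon$ crosses an eigenvalue of $A$, each of the $l$ ends changes the index by the same amount, namely the multiplicity up to sign.

It follows that
$$i(W,S)=\tfrac1l\operatorname{ind}D_\epsilon^+ \bmod \mathbb Z\quad\text{whenever }A+\epsilon\text{ is invertible.}\tag{3}$$
Along a linear path of admissible operators, one can locally use a fixed $\epsilon$. Hence $i(W,S)$ does not depend on $D$. It is additive in $S$, and reversing the grading changes its sign.

### 2.2 The topological index

Take a large $N\equiv0\pmod 8$. Remove from $S^N=\mathbb R^N\cup\{\infty\}$ the interiors of $l$ disjoint closed unit balls centred on the first coordinate axis. Translations make the remainder $X$ a spin $\mathbb Z/l$-manifold.

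Let $Z$ consist of $\infty$ and the $l$ rays that leave the top points of the balls in the last coordinate direction. Put $P=\bar X/\bar Z$. The union of $Z$ and the balls is contractible, so there is a cofibre sequence
$$S^{N-1}\to P\xrightarrow{\gamma_0}S^N$$
whose next map has degree $l$. Thus $P$ is stably a Moore space.

Let $\iota\in\pi^s_N(P;\mathbb Q/\mathbb Z)$ be the unique class whose Bockstein is $S^{N-1}$, oriented as a boundary of $X$. In homology $\iota$ is represented by $\frac1l[X]$, so $\gamma_{0*}\iota=1/l$.

Embed $W$ in $X\setminus Z$ compatibly with the collars, with normal bundle $\nu$. The collapse $\gamma_W:P\to\bar W^\nu$ onto the Thom space defines
$$[W]=\gamma_{W*}\iota\in\pi^s_N(\bar W^\nu;\mathbb Q/\mathbb Z).$$
The restriction of $\gamma_W$ to $S^{N-1}$ is the Pontryagin–Thom map of $M$. Hence $\partial[W]=[M]$.

Let $\Delta$ be the real graded spinor bundle of $X$, so that $Cl(TX)=\operatorname{End}_{\mathbb R}\Delta$. On the real exterior algebra $\Lambda\nu$ put
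$$c(v)=v\wedge{}-\iota_v,\qquad\hat c(v)=v\wedge{}+\iota_v.$$
Then $S\hat\otimes\Lambda\nu$ is a graded module over $Cl(TW\oplus\nu)=Cl(TX|_W)$. Therefore
$$S\hat\otimes\Lambda\nu=\Delta\hat\otimes V\tag{4}$$
for a graded quaternionic bundle $V$ on $\bar W$.

The operator $1\hat\otimes\hat c(v)$ anticommutes with Clifford multiplication by every vector. So it has the form $1\hat\otimes\mu(v)$, where $\mu(v)$ is odd, self-adjoint and has square $|v|^2$. The difference construction gives the *symbol class*
$$\sigma(S)=[V^+,V^-,\mu]\in\widetilde{KSp}{}^0(\bar W^\nu).$$

We normalise the Bott class $\beta\in\widetilde{KO}{}^0(S^8)$ so that the Dirac operator on $S^N$ twisted by $\beta^{N/8}$ has real index 1. We use $\beta$ to identify degrees modulo 8.

For a twisted spin or spin$^c$ Dirac operator, the factorisation of $\Lambda\nu$ into the spinor bundle of $\nu$ and its dual identifies $\sigma(S)$. It is the Atiyah–Bott–Shapiro Thom class of $\nu$ times the twisting bundle [ABS], quaternionified when the operator is real or complex.

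**Theorem 2.1.** *For every $\mathbb Z/l$-manifold $W$ and every Dirac module $S$ on it,*
$$i(W,S)=\langle\sigma(S),[W]\rangle\in\pi_N(KSp;\mathbb Q/\mathbb Z)=\mathbb Q/\mathbb Z .$$

*Proof.* We move the index problem to $X$ and compute it there.

**Step 1: an operator on $X$.** Take $D$ to be the Dirac operator of a Clifford connection, and choose a metric connection on $\nu$. Give $X$ a metric that agrees, on a tubular neighbourhood $\{|v|\le3\}$ of $W$, with the connection metric on the total space of $\nu$. On this tube (4) holds after pull-back.

Choose a bundle $V_0$ such that $V^-\oplus V_0$ is trivial. Let $V'=V_0\oplus V_0$, graded by its two summands and equipped with the odd involution that exchanges them. The clutching construction extends $V\oplus V'$ to a graded bundle $\mathcal E$ on $\bar X$ with an odd self-adjoint endomorphism $\mu$, such that:

* on $\{|v|\le2\}$, $\mu$ is the sum of $\mu(v)$ and the involution of $V'$;
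* outside $\{|v|<1\}$, $\mu^2\ge1$;
* $[\mathcal E^+]-[\mathcal E^-]$ is the pull-back to $\bar X$ of $\gamma_W^*\sigma(S)$.

On the pull-back of $S\hat\otimes\Lambda\nu$ to the total space of $\nu$, let $D_H$ be the horizontal lift of $D$. Let $D_V=1\hat\otimes(d+d^*)$ be the fibrewise de Rham operator. By a partition of unity, choose an admissible operator $D_X$ on $\Delta\hat\otimes\mathcal E$ that is block diagonal on $\{|v|\le2\}$, with block $D_H+D_V$ on $\Delta\hat\otimes V$.

For $T\in\mathbb N$ the operator $D_X+T\mu$ is also admissible. Attach cylinders to $W$ and $X$, and set
$$\mathcal D=D_\epsilon,\qquad\mathcal D_T=(D_X+T\mu)_\epsilon.$$
Choose $\epsilon$ outside a countable set, so that (3) applies to all these operators. They are self-adjoint with domain $H^1$. In Steps 2–4 we show that $\operatorname{ind}\mathcal D_T^+=\operatorname{ind}\mathcal D^+$ for large $T$. Constants $C$ are independent of $T$. They are uniform along the ends because all data are translation invariant there.

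**Step 2: the model operator.** Put $K_T=D_V+T\,(1\hat\otimes\hat c(v))$. It is induced by an odd, orthogonally invariant operator on the fibre, so it anticommutes with $D_H$. Its square is the harmonic oscillator on forms. The fibrewise kernel is spanned by the 0-form $e^{-T|v|^2/2}$, and the next eigenvalue is $2T$.

Let $\chi$ be a radial cut-off that equals 1 for $|v|\le\frac12$ and is supported in $\{|v|<1\}$. Let $g_T$ be the fibrewise $L^2$-normalisation of $\chi\, e^{-T|v|^2/2}$. Then $Js=s\otimes g_T$ is an even isometry from sections of $S$ to sections of $\Delta\hat\otimes\mathcal E$. Both $J$ and $J^*$ preserve $H^1$.

Since $g_T$ is radial, $D_HJ=JD$. The map $J$ also intertwines the terms $\epsilon\,c(df)\Gamma$. Hence
$$\mathcal D_TJ=J\mathcal D+R_T,\qquad R_T=K_TJ .$$
Up to sign, $R_T$ is multiplication by the normalised vertical 1-form $e^{-T|v|^2/2}d\chi$. So $J^*R_T=0$, and the $L^2$ operator norm of $R_T$ tends to zero as $T\to\infty$.

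**Step 3: a lower bound on the complement.** Let $u\in H^1$ satisfy $J^*u=0$. Choose a radial cut-off $0\le\chi_1\le1$ that equals 1 for $|v|\le1$ and is supported in $\{|v|<2\}$. Put
$$u_1=\chi_1\operatorname{pr}_Vu,\qquad u_2=u-u_1.$$
The commutator of $D_X+T\mu$ with $\chi_1\operatorname{pr}_V$ is $c(d\chi_1)\operatorname{pr}_V$. Therefore
$$\|(D_X+T\mu)u_j\|\le\|\mathcal D_Tu\|+C\|u\|,\qquad j=1,2 .$$

The section $u_1$ is fibrewise orthogonal to $g_T$. The $L^2$-distance from $g_T$ to the normalised Gaussian tends to zero. Since $D_H$ and $K_T$ anticommute, for large $T$ we get
$$\|(D_X+T\mu)u_1\|^2\ge\|K_Tu_1\|^2\ge T\|u_1\|^2 .$$

For $u_2$ we have $|\mu u_2|\ge|u_2|$ pointwise. The anticommutator of $D_X$ and $\mu$ is a bounded operator of order zero. So for large $T$,
$$\|(D_X+T\mu)u_2\|^2\ge(T^2-CT)\|u_2\|^2\ge T\|u_2\|^2 .$$
Together these estimates give
$$\|\mathcal D_Tu\|\ge\big(\tfrac12\sqrt T-C\big)\|u\|.$$

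**Step 4: equality of indices.** Decompose $L^2=\operatorname{im}J\oplus\ker J^*$. By Step 2, the off-diagonal part of $\mathcal D_T$ is $R_TJ^*+JR_T^*$, whose norm tends to zero. The diagonal part is therefore self-adjoint on $H^1$. Its first block is $J\mathcal DJ^*$. By Step 3, its second block is invertible, with a spectral gap tending to infinity.

For large $T$, the essential spectrum of the diagonal part thus avoids a fixed interval around zero. Scaling the off-diagonal part to zero is then a homotopy of odd, $\mathbb H$-linear Fredholm operators. Hence $\operatorname{ind}\mathcal D_T^+=\operatorname{ind}\mathcal D^+$, and
$$i(W,S)=i(X,\Delta\hat\otimes\mathcal E).$$

**Step 5: computation on $X$.** By §2.1, the right side depends only on the class of $\mathcal E$ in $KSp^0(\bar X)$. Since $\widetilde{KSp}{}^0(S^{N-1})=0$, we can write $\gamma_W^*\sigma(S)=\gamma_0^*a$ with $a\in\widetilde{KSp}{}^0(S^N)=\mathbb Z$. Then
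$$\langle\sigma(S),[W]\rangle=\langle a,\gamma_{0*}\iota\rangle=a/l .$$

Represent $a$ as $[G]-[\mathbb H^k]$, where $G$ is a bundle with connection on $S^N$, trivialised near $Z$ and the balls. The Dirac operators on $X$ twisted by $G$ and by $\mathbb H^k$ have the same boundary operator. By (2), their indices differ by
$$\tfrac12\int_{S^N}\hat A\wedge(\operatorname{ch}G-2k)=a .$$
So $i(X,\Delta\hat\otimes\mathcal E)=a/l$ as well. ∎

## 3. Proof of Theorem A

Let $W$ and $B_0$ be as in Theorem A. The $B$-structure gives a map
$$F:\Sigma^{n+1-N}\bar W^\nu\to MB_0.$$
Put $\hat x=F_*[W]$, so that $\partial\hat x=[M]$. By transversality, every element of $\pi_{n+1}(MB;\mathbb Q/\mathbb Z)$ arises in this way; this is Sullivan's description of bordism with coefficients. A class $\phi\in KSp^{n+1}(MB_0)$ pulls back to $F^*\phi\in\widetilde{KSp}{}^0(\bar W^\nu)$.

**Definition.** A *realisation* of $\phi$ consists of a bundle $Y\to W$ of closed manifolds, embedded fibrewise in $\nu$, together with a Dirac module $S$ on $Y$ such that
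$$\gamma^*\sigma(S)=F^*\phi.$$
Here $\gamma:\bar W^\nu\to\bar Y^{\nu_Y}$ is the collapse onto the Thom space of the normal bundle of $Y$. The operator $D_\phi$ is any admissible operator on $S$. The zero section $Y=W$ is allowed; the condition is then $\sigma(S)=F^*\phi$.

**Lemma 3.1.** *Every $\phi$ is realised by a twisted spin Dirac operator on a sphere bundle over $W$.*

*Proof.* As $N$ is large, we can write $\nu=\nu'\oplus\mathbb R^8$ over $\bar W$. Let $Y$ be the unit sphere bundle of $\nu'\oplus\mathbb R$. It has dimension $N-8$ and trivial normal bundle, so it is stably framed. Let $e:\bar Y_+\to\bar W^{\nu'}$ collapse the section $(0,-1)$. Consider the composite
$$\bar W^\nu\xrightarrow{\gamma}\Sigma^8\bar Y_+\xrightarrow{\Sigma^8e}\Sigma^8\bar W^{\nu'}=\bar W^\nu .$$

On each fibre it is the collapse along the open embedding
$$(v,s,w)\mapsto(\exp(s)\operatorname{st}(v),w),\qquad (v,s,w)\in\nu'\oplus\mathbb R\oplus\mathbb R^7.$$
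Here $\operatorname{st}$ is inverse stereographic projection from the tangent plane at $(0,1)$. This embedding is equivariant for the structure group of $\nu'$, and its derivative at the origin is the identity. Translating and rescaling give an equivariant isotopy to the identity. So the composite is homotopic to the identity.

Write $F^*\phi=\beta\cdot\phi'$ with $\phi'\in\widetilde{KSp}{}^0(\bar W^{\nu'})$. Represent $e^*\phi'$ by a graded bundle $\mathcal E$. Then $S=\Delta_Y\hat\otimes\mathcal E$ has symbol $\beta\cdot e^*\phi'$, and hence realises $\phi$. ∎

*Proof of Theorem A.* For any realisation, the collapse maps satisfy $\gamma_Y=\gamma\circ\gamma_W$. So $[Y]=\gamma_*[W]$. Theorem 2.1 gives
$$i(Y,S)=\langle\sigma(S),\gamma_*[W]\rangle=\langle F^*\phi,[W]\rangle=\langle\phi,h\hat x\rangle.\tag{5}$$
Thus the analytic expression is the character corresponding to $h\hat x$ under (1). Its class in $Q_n(MB)$ is $\eta^{top}(x)$. ∎

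**Recovering Bunke's theorem.** Let $B$ lie over $BSpin^c$ and let $n$ be odd. Given $u\in K^0(B)$, twist the spin$^c$ Dirac operator of $W$ by the pull-back of a graded bundle representing $u|_{B_0}$. Its quaternionification realises the image of $\operatorname{Thom}(u)\in K^{n+1}(MB_0)$ under $K\to KSp$. Quaternionification turns the complex index into the quaternionic index, and it is the identity of $\mathbb Z$ on $\pi_0$. For these classes, (5) is [Bu1, Theorem 3.6].

**A formula without a null-bordism.** For finite $E$ put
$$\mathcal N_n(E)=\ker\big(KSp^{n+1}(E)\to\operatorname{Hom}(\pi_{n+1}E,\mathbb Q)\big).$$
The quotient of $KSp^{n+1}(E)$ by $\mathcal N_n(E)$ is a finitely generated free subgroup of $\operatorname{Hom}(\pi_{n+1}E,\mathbb Q)$. Its characters lift to $\mathbb Q$, so they are exactly the elements of $U$. Hence
$$Q_n(MB)=\operatorname*{colim}_{B_0}\operatorname{Hom}(\mathcal N_n(MB_0),\mathbb Q/\mathbb Z).$$
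It therefore suffices to evaluate on classes $\phi\in\mathcal N_n(MB_0)$.

Replace $B_0$ by a homotopy equivalent compact manifold with boundary. Represent its stable bundle by a bundle $\nu_0$ of large rank $k$, with $d=n+1+k\equiv0\pmod8$. On the sphere bundle $\hat B=S(\nu_0\oplus\mathbb R)$, choose a graded quaternionic bundle $\mathcal E$ with connection that represents the pull-back of $\phi\in\widetilde{KSp}{}^0(B_0^{\nu_0})$.

Since $\phi\in\mathcal N_n(MB_0)$, the degree $d$ part of $\operatorname{ch}\nabla^{\mathcal E}$ is an exact form $d\alpha$. Let $\hat M$ be the pull-back of $\hat B$ to $M$, with any Riemannian metric. It is stably framed. Let $CS$ be the transgression of $\hat A$ from the framing to the Levi-Civita connection, so that $d\,CS=\hat A-1$.

**Proposition 3.2.** *If $x=[M]$ is torsion in $\pi_nMB_0$ and $\phi\in\mathcal N_n(MB_0)$, then*
$$\eta^{top}(x)(\phi)=\tfrac12\int_{\hat M}\big(\alpha+CS\wedge\operatorname{ch}\nabla^{\mathcal E}\big)-\xi(D_{\hat M}\otimes\mathcal E^+)+\xi(D_{\hat M}\otimes\mathcal E^-)\mod\mathbb Z .$$

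*Proof.* Use the realisation of Lemma 3.1, with $Y$ the pull-back of $\hat B$ to $W$. Its index density is $\frac12d(\alpha+CS\wedge\operatorname{ch}\nabla^{\mathcal E})$, and $\partial Y=l\hat M$. Apply Stokes' theorem, (2) and (5). ∎

## 4. Proof of Theorem B

We use the following results of Bousfield [Bo, §4], which build on work of Adams–Baird, Mahowald and Miller; see also [Ra, §8].

* $K$ and $KO$ have the same acyclic spectra.
* $LE=L\mathbb S\wedge E$, and $\lambda$ is a rational equivalence.
* Let $\mathcal J$ be the fibre of $\psi^r-1:KO_{(p)}\to KO_{(p)}$. There is a lift $j:\mathbb S\to\mathcal J$ of the unit that identifies $L\mathbb S$ with $\mathcal J$ after taking $\mathbb Z/p^\infty$ coefficients.

Summing over all primes gives an exact sequence
$$\mathcal K_{n+2}(E)\xrightarrow{\theta}\mathcal K_{n+2}(E)\xrightarrow{\delta}\pi_{n+1}(LE;\mathbb Q/\mathbb Z)\xrightarrow{h}\mathcal K_{n+1}(E)\xrightarrow{\theta}\mathcal K_{n+1}(E).$$
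Put $Q'_n(E)=\mathcal K_{n+2}(E)/\ker(\partial\delta)$. This is a quotient of $\operatorname{coker}\theta$. Dividing the sequence by the rational classes gives
$$0\to Q'_n(E)\xrightarrow{\partial\delta}\operatorname{Tors}\pi_nLE\xrightarrow{\eta^{top}}\ker(\theta\,|\,\mathcal K_{n+1}(E))/U\to0 .\tag{6}$$

To prove Theorem B it is therefore enough to show that $(*)$ makes $\theta$ surjective. We first check the examples claimed in the introduction.

**Lemma 4.1.** *Condition $(*)$ holds in the following cases.*

1. *The homotopy fibre of $B\to BO$ has no homotopy above some degree $k$.*
2. *$B$ is a connected cover of $BU$ or $BSp$, including these spaces themselves.*
3. *$B=B'\times B''$ with the Whitney sum structure, where $B'$ satisfies $(*)$ and $B''\to BO$ is arbitrary.*

*Proof.* In case 1, take $m\ge k+2$. The pair $(BSp\langle m\rangle\times B,B)$ has relative cells only in dimensions at least $m$. So there is no obstruction to lifting the Whitney sum map $BSp\langle m\rangle\times B\to BO$ to $B$, extending the identity of $B$. Passing to Thom spectra gives the retraction.

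In case 2, $MB$ is a ring spectrum that receives a unital map from some $MSp\langle m\rangle$. In case 3, smash the retraction for $MB'$ with $MB''$. ∎

Fix $p$ and write $\psi$ for the Adams operation $\psi^r$. In the next lemma and proposition, $\psi^i$ denotes its $i$-th iterate.

**Lemma 4.2.** *For all $q,s\ge1$ there is an element $e\in KO_0(MSp)_{(p)}$ with*
$$e+\psi e+\dots+\psi^{q-1}e\equiv1\pmod{p^s}.$$

*Proof.* The map $\Sigma^{-4}\mathbb{HP}^\infty=\Sigma^{-4}MSp(1)\to MSp$ sends the bottom cell to the unit. So we may work in $\mathcal L=\widetilde{KO}_4(\mathbb{HP}^\infty)_{(p)}$.

*Description of $\mathcal L$.* We have $K^0(\mathbb{HP}^\infty)=\mathbb Z[[y]]$, where $y=z+z^{-1}-2$ and $z$ is the standard character of the maximal torus of $Sp(1)$.

The $KO_*$-module $\widetilde{KO}_*(\mathbb{HP}^\infty)$ is free on classes of degree $4i$, $i\geq1$, whose complexifications are dual to the powers $y^i$. Complexification $KO_{4-4i}\to K_{4-4i}$ is an isomorphism for odd $i$ and is multiplication by 2 for even $i$.

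Hence $\mathcal L$ is the group of additive maps $\ell:y\mathbb Z[y]\to\mathbb Z_{(p)}$ that vanish on high powers of $y$ and satisfy $\ell(y^i)\in2\mathbb Z_{(p)}$ for even $i$.

The elements $y_k=z^k+z^{-k}-2$, $k\ge1$, form a basis of $y\mathbb Z[y]$, and
$$y^i=\sum_{k=1}^i(-1)^{i-k}\binom{2i}{i-k}y_k .$$
For $G\in w^2\mathbb Q[w^2]$ define $\ell_G(y_k)=G(k)$. Then $\ell_G(y^i)$ is half the $2i$-th central difference of $G$ at 0. It vanishes for $2i>\deg G$ and is nonzero for $2i=\deg G$. Thus $G\mapsto\ell_G$ identifies $w^2\mathbb Q[w^2]$ with $\mathcal L\otimes\mathbb Q$, and $w^2$ is the class of the bottom cell.

The coefficient $\binom{2i}{i-k}$ is even when $i-k$ is odd. So $G$ lies in $\mathcal L$ provided that
$$G(k)\in\mathbb Z_{(p)}\text{ for all }k,\qquad G(k)\in2\mathbb Z_{(p)}\text{ for even }k.\tag{$\dagger$}$$
Finally, $\psi y_k=y_{rk}$, and $\psi$ acts on $\pi_4K$ by $r^2$. Equivariance of the Kronecker pairing gives
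$$(\psi G)(w)=r^2G(w/r).$$

*Construction of $e$.* Write $q=p^aq'$ with $p\nmid q'$. There is an open subgroup $H\subset\mathbb Z_p^\times$ of index $p^a$ that contains $-1$ and whose quotient is generated by $r$. Define $G_0:\mathbb Z_p\to\mathbb Z_p$ by
$$G_0(w)=\begin{cases}w^2/q'&\text{if }w\in p^bH\text{ for some }b\ge0,\\0&\text{otherwise.}\end{cases}$$
This function is continuous and even. It satisfies
$$\sum_{i=0}^{q-1}r^{2i}G_0(w/r^i)=w^2,$$
because for $w\ne0$ exactly $q'$ of the terms are nonzero.

By Mahler's theorem there is $G_1\in\mathbb Q[w]$ such that $G_1-G_0$ takes values in $4p^s\mathbb Z_p$ on $\mathbb Z_p$. Put
$$G(w)=\tfrac12\big(G_1(w)+G_1(-w)\big)-G_1(0).$$
Then $G\in w^2\mathbb Q[w^2]$, and $G-G_0$ takes values in $2p^s\mathbb Z_p$. Consequently both $G$ and $p^{-s}\big(\sum_{i<q}\psi^iG-w^2\big)$ satisfy $(\dagger)$. Take $e=\ell_G$. ∎

**Proposition 4.3.** *For every spectrum $E$ and all $m$ and $d$, the map $\theta$ is surjective on $\mathcal K_d(MSp\langle m\rangle\wedge E)$.*

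*Proof.* First consider $MSp\wedge E$. The $p$-primary part of $\mathcal K_d(MSp\wedge E)$ is a module over $KO_0(MSp)_{(p)}$, and $\psi$ respects the product. We use the argument of the additive Hilbert Theorem 90.

Let $a$ be a $p$-primary element. It comes from the mod $p^s$ KO-homology of a finite spectrum, for some $s$. That is a finite group on which $\psi$ is an automorphism. Increasing $s$ if necessary, we have $p^sa=0$ and $\psi^{q_0}a=a$ for some $q_0\ge1$.

Put $q=p^sq_0$ and $a_i=a+\psi a+\dots+\psi^{i-1}a$. Then $a_0=a_q=0$ and $\psi a_i=a_{i+1}-a$. With $e$ as in Lemma 4.2, set
$$b=\sum_{i=0}^{q-1}(\psi^ie)\,a_i.$$
Then
$$\psi b=\sum_{i=1}^{q}(\psi^ie)(a_i-a)=b-a .$$
So $a=\theta(-b)$.

Now let $m$ be arbitrary. Since $BSp$ is 3-connected, $BSp\langle m\rangle\to BSp$ is a finite composite of fibrations with fibres $K(\pi,i)$, where $i\ge3$ and $\pi$ is finitely generated. These fibres have trivial reduced mod $p$ K-theory, by Anderson and Hodgkin [AH].

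The Serre spectral sequence and the Thom isomorphism show that $MSp\langle m\rangle\to MSp$ is an equivalence in mod $p$ K-homology. It is therefore also one in mod $p$ KO-homology, for every $p$. So it induces an isomorphism
$$\mathcal K_d(MSp\langle m\rangle\wedge E)\cong\mathcal K_d(MSp\wedge E)$$
that commutes with $\theta$. ∎

*Proof of Theorem B.* Under $(*)$, the group $\mathcal K_d(MB)$ is a $\theta$-equivariant retract of $\mathcal K_d(MSp\langle m\rangle\wedge MB)$. So $\theta$ is surjective on it, and $Q'_n(MB)=0$. The first assertion follows from (6). The second follows because $\eta^{an}(x)=\eta^{top}(x)=\eta^{top}(\lambda x)$. ∎

## 5. Proof of Theorem C

Fix a prime $p$ and let $r=r_p$. For $k\ge1$ put
$$C_k=BO\cup_{\beta^k}e^{8k+1},$$
and let $\kappa:C_k\to S^{8k+1}$ collapse $BO$. Let $\zeta\in\widetilde{KO}{}^0(BO)$ be the tautological class. The class $\psi^r\zeta-r^{4k}\zeta$ vanishes on $S^{8k}$. Choose an extension $\Theta\in\widetilde{KO}{}^0(C_k)$ of it.

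Let $x\in\pi_nMB$ be a $p$-primary torsion class. A *monopole for $x$* is a $p$-primary torsion class
$$y\in\pi_{n+8k+1}(C_k\wedge MB)\quad\text{with}\quad\kappa_*y=x,$$
for some $k$.

Geometrically, $y$ is represented by a closed $B$-manifold $M'$ that contains a representative of $x$ as a framed submanifold of codimension $8k+1$. The complement carries a virtual real bundle that restricts to the Bott bundle on the linking spheres.

Choose a null-bordism $W'$ of $lM'$ over $B\times C_k$, with $l$ a power of $p$. Let $B_0\subset B$ be a finite subcomplex containing its image in $B$. For $\phi\in KSp^{n+2}(MB_0)$, Theorem A for $B\times C_k$ provides a realisation $D$ of $\phi\times\Theta$ over $W'$. Let $A$ be its boundary operator, and define
$$\tau_{W'}(\phi)=r^{-4k}\cdot\Big[\tfrac1l\operatorname{ind}D_{APS}\Big]=r^{-4k}\cdot\Big[\tfrac1l\int\omega_D-\xi(A)\Big]\in\mathbb Z/p^\infty.\tag{7}$$
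Here $r$ acts invertibly on $\mathbb Z/p^\infty$. By Theorem A this is a character, so it defines an element $\tau_{W'}\in\mathcal K_{n+2}(MB)$.

Write $G=\Sigma^{-8k}\Sigma^\infty BO$ and $C=\Sigma^{-8k}\Sigma^\infty C_k$. There is a cofibre sequence
$$\mathbb S\xrightarrow{b}G\xrightarrow{i}C\xrightarrow{\kappa}\Sigma\mathbb S .$$
The map $g=\beta^{-k}\zeta:G\to KO$ satisfies $gb=1$. By Bott periodicity, $KO$ is the homotopy colimit of the spectra $G$ as $k\to\infty$, compatibly with $b$ and $g$.

**Lemma 5.1.** *A $p$-primary torsion class $x$ has a monopole if and only if $\eta^{an}(x)=0$.*

*Proof.* By Theorem A, $\eta^{an}(x)=0$ if and only if $x$ has a lift $\hat x$ with $h\hat x=0$. Such a lift may be taken $p$-primary. Then $b_*\hat x=0$ for large $k$. So $\hat x=\kappa_*z$ for a $p$-primary class $z\in\pi_{n+2}(C\wedge MB;\mathbb Q/\mathbb Z)$, and one of $\pm\partial z$ is a monopole for $x$.

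Conversely, any monopole has the form $\partial z$. Then one of $\pm\kappa_*z$ lifts $x$, and $h\kappa_*z=g_*b_*\kappa_*z=0$. ∎

**Lemma 5.2.** *We have $\partial\delta(\tau_{W'})=\pm\lambda(x)$, where the sign is fixed by the suspension conventions and is independent of all choices. Moreover, $\ker(\partial\delta)$ is generated by the elements $\tau_{W'}$ that arise from monopoles for the zero class, at all primes.*

*Proof.* Put $\bar\theta=r^{-4k}\beta^{-k}\Theta:C\to KO_{(p)}$. Since $\psi^r\beta=r^4\beta$, we have
$$\bar\theta\, i=(\psi^r-1)g.$$
Let $z\in\pi_{n+2}(C\wedge MB;\mathbb Q/\mathbb Z)$ be the class of $W'$, so that $\partial z=y$. By (5),
$$\tau_{W'}(\phi)=r^{-4k}\langle\phi\times\Theta,hz\rangle=\langle\phi,\bar\theta_*z\rangle.$$
Thus $\tau_{W'}=\bar\theta_*z$.

Complete $j$ and $g$ to a map of cofibre sequences:
$$\begin{array}{ccccccc}
\mathbb S&\xrightarrow{b}&G&\xrightarrow{i}&C&\xrightarrow{\kappa}&\Sigma\mathbb S\\
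\downarrow{\scriptstyle j}&&\downarrow{\scriptstyle g}&&\downarrow{\scriptstyle\theta'}&&\downarrow{\scriptstyle\Sigma j}\\
\mathcal J&\to&KO_{(p)}&\xrightarrow{\psi^r-1}&KO_{(p)}&\xrightarrow{\delta}&\Sigma\mathcal J.
\end{array}$$
The difference $\bar\theta-\theta'$ vanishes on $G$. So it equals $\varepsilon\circ\kappa$ for some $\varepsilon\in\pi_1KO_{(p)}$. Its value on $z$ is $\varepsilon\cdot h\kappa_*z$, which is zero. Therefore
$$\delta\bar\theta_*z=\delta\theta'_*z=j_*\kappa_*z=\lambda(\kappa_*z).\tag{8}$$
Since $\partial\kappa_*z=\pm\kappa_*y=\pm x$, applying $\partial$ proves the first assertion. In particular, monopoles for zero give elements of $\ker(\partial\delta)$.

Conversely, let $w\in\ker(\partial\delta)$ be $p$-primary. Then $\delta w$ comes from a rational class. Since $\lambda$ is a rational equivalence, $\delta w=\lambda\hat x$ for a $p$-primary class $\hat x$ with $\partial\hat x=0$. Also $h\hat x=h\delta w=0$.

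As in Lemma 5.1, write $\hat x=\kappa_*z$. By (8), $w-\bar\theta_*z=\theta w'$ for some $p$-primary $w'$. For a possibly different $k$, write $w'=g_*z'$ with $z'$ $p$-primary. Then
$$w=\bar\theta_*z+\bar\theta_*i_*z'.$$
Both $\partial z$ and $\partial i_*z'$ are monopoles for zero. Representing $z$ and $i_*z'$ by $\mathbb Z/l$-manifolds proves the second assertion. ∎

So $Q'_n(MB)$ is the quotient of $\mathcal K_{n+2}(MB)$ by exactly the indeterminacy of the analytic construction.

*Proof of Theorem C.* Let $x\in\ker\eta^{an}$. Each primary component of $x$ also lies in this kernel, so it has a monopole by Lemma 5.1. Define $\tau(x)\in Q'_n(MB)$ to be the sum of the corresponding classes $[\tau_{W'}]$.

By Lemma 5.2 and (6), the injection $\pm\partial\delta$ takes $\tau(x)$ to $\lambda(x)$. Hence $\tau$ is well defined and additive, and $\tau(x)=0$ exactly when $\lambda(x)=0$.

Finally, suppose $x\in\pi_nMB$ has $\lambda(x)=0$. Then $x$ is torsion, since $\lambda$ is a rational equivalence, and $\eta^{an}(x)=\eta^{top}(\lambda x)=0$. This completes the proof of the stated equivalence. ∎

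**Example 5.3.** For framed bordism,
$$Q_{8j}(\mathbb S)=\pi_{8j+1}(KO;\mathbb Q/\mathbb Z)=0.$$
For $j\ge1$, the image of the J-homomorphism in $\pi_{8j}\mathbb S$ is $\mathbb Z/2$, and it survives K-localisation ([Bo, §4], [Ra, §8]). These classes are detected by $\tau$ and not by $\eta^{an}$. So the hypothesis in Theorem B cannot be dropped.

## 6. Proof of Corollary D

The case of even $m$ is proved in [Bu1, §5.4], so let $m$ be odd. We recall the definitions from [BN] and [Bu1, §5.4]. Both invariants take values in
$$T_{2m}=\mathbb R[[q]]\big/\big(\mathbb Z[[q]]+\mathcal M_{2m}^{\mathbb R}\big),$$
where $\mathcal M^{\mathbb R}_{2m}$ consists of the $q$-expansions of real modular forms of weight $2m$.

The Witten genus $MString\to KO[[q]]$ is the Thom class times a series $R=\sum_k R_kq^k$ of virtual real bundles built from the tangent bundle. It factors through the orientation $\sigma_{AHR}:MString\to tmf$ [AHR].

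Let $x=[M]\in\pi_{4m-1}MString$. This group is finite, so there is a string null-bordism $W$ of some multiple $lM$. Let $\hat x$ be its class. By definition, $b^{tmf}(\sigma_{AHR}x)$ is obtained by lifting $\sigma_{AHR}x$ to $\mathbb Q/\mathbb Z$ coefficients and mapping to $KO[[q]]$. We may use the lift $\sigma_{AHR}\hat x$. So $b^{tmf}(\sigma_{AHR}x)$ is represented by the Witten genus of $\hat x$.

The spinor bundles of $M$ and $W$ are quaternionic because $m$ is odd. With our normalisation of $\xi$,
$$b^{an}(x)=\Big[\int_MH\wedge\tilde\Phi-\sum_kq^k\,\xi\big(D_M\otimes R_k(TM\oplus\mathbb R)\big)\Big].$$
Here $H$ is the 3-form of a geometric string structure, $\Phi=\hat A\wedge\operatorname{ch}R$, and $\tilde\Phi$ is the series of characteristic forms defined in [BN].

In [BN] the boundary operators are made invertible by $\mathbb H$-linear smoothing perturbations. This changes the corresponding boundary term by a quaternionic spectral flow. That is an integer, so the class in $T_{2m}$ is unaffected.

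We use the following identity of real power series, obtained in [Bu1, §5.4] from Stokes' theorem:
$$2\int_MH\wedge\tilde\Phi-\frac1l\int_W\Phi\in\mathcal M_{2m}^{\mathbb R}.$$
Divide it by 2 and apply (2). Writing $S_W$ for the quaternionic spinor bundle of $W$, we get
$$b^{an}(x)=\Big[\sum_kq^k\,i\big(W,S_W\hat\otimes R_k(TW)\big)\Big].$$

The symbol of $S_W\hat\otimes R_k(TW)$ is the KO-Thom class of $\nu$ times $R_k(TW)$. So this module realises the $k$-th coefficient of the Witten genus, viewed in $KO^0(MString)=KSp^{4m}(MString)$. By (5), the last displayed series is the Witten genus of $\hat x$. Hence $b^{an}(x)=b^{tmf}(\sigma_{AHR}x)$. ∎
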